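\documentclass{article}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\bar{\Q}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\MT}{\textnormal{MT}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\PGL}{\textnormal{PGL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GSp}{\textnormal{GSp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\findemo}{\hfill$\Box$\medskip}

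\begin{document}

\title{Fields of moduli in an isogeny class of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} An isogeny class of abelian varieties over $\Qb$ has only finitely many members that can be defined over number fields of bounded degree. We study when `field of definition' may be replaced by `field of moduli of the unpolarized variety', and give a criterion in terms of the Mumford--Tate group and the units of the endomorphism ring. The criterion is always necessary. It is sufficient when imposed on the $\ell$-adic monodromy groups, so it answers the question for every abelian variety satisfying the Mumford--Tate conjecture. In particular we obtain unconditional answers for all abelian surfaces and all CM abelian varieties. We also show that an abelian variety $A$ of dimension $g$ with endomorphism ring $\Z$ has monodromy group $\GSp_{2g}$ if and only if this finiteness holds for $A^{2g-1}$.

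\section{Introduction}

\noindent The finiteness theorem of Faltings \cite{Fa}, freed from polarizations by Zarhin \cite{Za}, says that an isogeny class over a number field contains finitely many isomorphism classes. The estimates of Masser and W\"ustholz \cite{MW} let the field vary: an isogeny class over $\Qb$ contains finitely many varieties that have a model over a number field of degree at most $d$. For a \emph{polarized} variety it makes no difference whether one bounds a field of definition or the field of moduli, because a level $3$ structure passes from the second to the first at a bounded cost.

Without a polarization the automorphism group can be infinite, and this argument breaks down. So can the conclusion. Building on Shioda--Mitani \cite{SM} and Sch\"utt \cite{Sc}, Laface \cite{La} studied the fields of moduli of singular K3 surfaces and of the corresponding abelian surfaces, those isogenous to the square of a CM elliptic curve. He observed that bounding their degree does not give finiteness. We know of no treatment of the other isogeny classes. This article treats arbitrary classes, in any dimension. It turns out that finiteness can fail without complex multiplication, that it can fail for simple varieties, and that it can hold although the automorphism group is a large arithmetic group.

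\subsection{Fields of moduli and rigid groups}

\noindent Fix $\Qb\subset\C$. The \emph{field of moduli} of an abelian variety $B/\Qb$ is the fixed field of
\[\{\sigma\in\Gal(\Qb/\Q)\ |\ \sigma B\simeq B\}.\]
We write $m(B)$ for its degree, and $d(B)\geq m(B)$ for the least degree of a number field over which $B$ has a model.

\begin{defi} An abelian variety $A/\Qb$ is \textnormal{moduli-finite} if, for every $d$, only finitely many isomorphism classes of abelian varieties $B$ isogenous to $A$ satisfy $m(B)\leq d$.
\end{defi}

\noindent By \cite{MW}, if $A$ is not moduli-finite then $d(B)/m(B)$ is unbounded on its isogeny class.

Put $V=H_1(A(\C),\Q)$, $R=\End(A)$ and $D=R\otimes\Q$. Write $D=\prod D_i$ with $D_i$ simple. The centre $F_i$ of $D_i$ is totally real or CM, and we let $F_i^+$ be its maximal real subfield. Define connected algebraic groups over $\Q$ by
\[U'=\prod_{i\in I}\SL_1(D_i),\qquad S=\prod_i\ker\left(N_{F_i^+/\Q}\right),\qquad U=U'\times S.\]
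Here $\SL_1$ is the kernel of the reduced norm, and $I$ is the set of $i$ for which $D_i$ is not a totally definite quaternion algebra. The group $U$ acts on $V$ through $D^\times$. Up to finite groups it is the Zariski closure of $\textnormal{Aut}(A)=R^\times$.

\begin{defi}\label{rigid} Let $k$ be a field of characteristic $0$, and let $G\subset\GL(V_k)$ be a connected reductive group commuting with $D$. We call $G$ \textnormal{rigid} if every subspace $W\subset V_{\bar k}$ satisfying
\begin{equation}\label{orbit}
\forall g\in G(\bar k)\ \ \exists u\in U(\bar k),\qquad gW=uW
\end{equation}
is stable under $G$.
\end{defi}

\noindent We apply this to the Mumford--Tate group $\MT(A)$, and to the identity component $G_\ell$ of the Zariski closure of the Galois image in $\GL(V\otimes\Q_\ell)$. Deligne \cite{De} proved that $G_\ell\subset\MT(A)_{\Q_\ell}$, and the Mumford--Tate conjecture predicts equality. Lemma \ref{graph} below turns rigidity into a question about representations of Lie algebras.

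\subsection{Main result}

\begin{theo}\label{main} Let $A$ be an abelian variety over $\Qb$.
\begin{enumerate}
\item If $A$ is moduli-finite, then $\MT(A)$ is rigid.
\item If $G_\ell$ is rigid for every prime $\ell$, then $A$ is moduli-finite.
\end{enumerate}
In particular, if $A$ satisfies the Mumford--Tate conjecture, then $A$ is moduli-finite if and only if $\MT(A)$ is rigid.
\end{theo}

\noindent Both implications are unconditional, but we do not know how to join them for a general $A$ without the Mumford--Tate conjecture. The following consequences depend on no conjecture. Types refer to Albert's classification.

\begin{cor}\label{cases}
\begin{enumerate}
\item A CM abelian variety is moduli-finite if and only if it is isogenous to a product of pairwise non-isogenous elliptic curves.
\item A product of pairwise non-isogenous simple abelian varieties of type I or III is moduli-finite.
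\item The abelian surfaces that are not moduli-finite are exactly those isogenous to the square of an elliptic curve, those with quaternionic multiplication, and the simple CM surfaces.
\item Let $\End(A)=\Z$ and $\dim A=g$. Then $A^n$ is not moduli-finite for $n\geq 2g$. The variety $A^{2g-1}$ is moduli-finite if and only if $A$ has $G_\ell=\GSp_{2g}$ for all $\ell$.
\end{enumerate}
\end{cor}

\noindent The failure of finiteness can be made completely explicit.

\begin{theo}\label{examples}
\begin{enumerate}
\item Let $E/\Q$ be an elliptic curve without CM, let $\ell\equiv3\pmod 4$ be prime, and let $(P,Q)$ be a basis of $E[\ell]$. Then $B_\ell=E^2/\langle(P,Q)\rangle$ has field of moduli $\Q$, and $d(B_\ell)=(\ell^3-\ell)/6$ for $\ell$ large enough.
\item Infinitely many pairwise non-isomorphic simple CM abelian surfaces have field of moduli contained in $\Q(\zeta_5)$.
\end{enumerate}
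\end{theo}

\noindent The second statement should be compared with Theorem A of Orr and Skorobogatov \cite{OS}: there are only finitely many CM abelian varieties $B$ of given dimension with $d(B)$ bounded.

\medskip

\noindent\textbf{Structure of the proof:} Section 2 recalls how an isogeny class is described by lattices, and collects the facts we need on units and monodromy groups. Section 3 studies condition (\ref{orbit}) and uses it to construct varieties with small field of moduli. Section 4 proves Theorem \ref{main} in three steps.
\begin{enumerate}
\item If $\MT(A)$ is not rigid, use Goursat's lemma to find an $\ell$-adic subspace whose Galois conjugates are reached by the closure of $R^\times$. This gives the first assertion.
\item If $G_\ell$ is rigid, show that lattices with bounded field of moduli, suitably normalized, have only finitely many possible completions at $\ell$.
\item If all $G_\ell$ are rigid, show that these completions equal the Tate module for all large $\ell$. With step 2 this gives the second assertion.
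\end{enumerate}
Section 5 proves Corollary \ref{cases} and Theorem \ref{examples}. The passage between $\ell$-adic subspaces and sequences of lattices goes back to Tate \cite{Ta}. Here it is applied to subspaces that are Galois stable only up to automorphisms of $A$.

\section{Reminders on lattices, units and monodromy groups}

\noindent Choose a number field $K$ over which $A$ and its endomorphisms are defined, and put $\Gamma=\Gal(\Qb/K)$. Let $T=H_1(A(\C),\Z)$, $T_\ell=T\otimes\Z_\ell$ and $V_\ell=V\otimes\Q_\ell$. Let $\Gamma_\ell$ be the image of $\Gamma$ in $\GL(T_\ell)$. By Serre \cite{Se2} we may take $K$ so large that $\Gamma_\ell\subset G_\ell(\Q_\ell)$ for all $\ell$. The Lie algebras of $G_\ell$, $\MT(A)$, $U$, $U'$ and $S$ are denoted by $\fg_\ell$, $\fm$, $\fu$, $\fu'$ and $\fs$. We regard $\fu=\fu'\oplus\fs$ as a subspace of $D$, and write $Z$ for the centre of $D$.

Every abelian variety isogenous to $A$ has the form $A_\Lambda=V_\R/\Lambda$ for a lattice $\Lambda\subset V$. The group $\Gamma$ acts on lattices through their completions $\Lambda_\ell\subset V_\ell$. This action has finite orbits and commutes with that of $D^\times$. We have
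\begin{equation}\label{dict}
\sigma A_\Lambda\simeq A_{\sigma\Lambda}\quad(\sigma\in\Gamma),\qquad\qquad A_\Lambda\simeq A_{\Lambda'}\iff\Lambda'\in D^\times\Lambda.
\end{equation}

\begin{theo}\label{faltings}\textnormal{\textbf{(Faltings, Zarhin \cite{Fa,Za})}}
\begin{enumerate}
\item The $\Gamma$-stable lattices form finitely many $D^\times$-orbits.
\item Every open subgroup of $\Gamma_\ell$ spans over $\Q_\ell$ the commutant of $D$ in $\End(V_\ell)$.
\item For $\ell$ large enough, $\Gamma_\ell$ spans over $\Z_\ell$ the commutant of $R$ in $\End(T_\ell)$.
\end{enumerate}
\end{theo}

\noindent The group $\MT(A)$ is reductive with commutant $D$, so it too spans the commutant of $D$. Hence $\MT(A)$, $G_\ell$ and the open subgroups of $\Gamma_\ell$ all have the same stable subspaces in $V_\ell$. We call these simply \emph{stable}. Over any field of coefficients, a subspace stable under $\MT(A)$ is a $Z$-submodule.

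\begin{theo}\label{mono} Let $\cG_\ell$ be the Zariski closure of $G_\ell$ in the $\Z_\ell$-group $\GL(T_\ell)$.
\begin{enumerate}
\item \textnormal{(Serre \cite{Se2})} A maximal torus of $G_\ell$, with its representation on $V_\ell$, is geometrically independent of $\ell$. The group $G_\ell$ is split for infinitely many $\ell$. If $G_\ell=\GSp_{2\dim A}$ for one $\ell$, then this holds for all $\ell$.
\item \textnormal{(Wintenberger \cite{Wi}, Zywina \cite{Zy})} For $\ell$ large enough, $\cG_\ell$ is a reductive group scheme with connected fibres, and $[\cG_\ell(\Z_\ell):\Gamma_\ell]$ is bounded independently of $\ell$.
\item \textnormal{(Bogomolov \cite{Bo}, Pink \cite{Pi})} The group $G_\ell$ contains the homotheties, and its simple factors are of classical type.
\end{enumerate}
\end{theo}

\noindent Put $U(\Z)=(U'(\Q)\cap R^\times)\times(S(\Q)\cap R^\times)$.

\begin{lemma}\label{units}
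\begin{enumerate}
\item The image of $U(\Z)$ has finite index in $R^\times$.
\item The Lie algebra of the closure of $R^\times$ in $(R\otimes\Z_\ell)^\times$ contains $\fu'\otimes\Q_\ell$. It also contains the $\ell$-adic logarithm $\log\varepsilon$ of every $\varepsilon\in R^\times\cap Z$.
\item If two ring homomorphisms $\tau,\tau':Z\to\Qb$ differ on $\fs$, then $\tau(\varepsilon)/\tau'(\varepsilon)$ has infinite order for some $\varepsilon\in R^\times\cap Z$.
\end{enumerate}
\end{lemma}
\demo By Dirichlet's theorem, the reduced norms of the elements of $S(\Q)\cap R^\times$ have finite index in the unit group of $Z$. An order in a totally definite quaternion algebra has finitely many elements of reduced norm $1$. These two facts give the first assertion.

For $i\in I$, the group $\SL_1(D_i)$ is trivial or is simply connected and almost $\Q$-simple with non-compact real points. By strong approximation (\cite{PR}, Theorem 7.12), the closure of $U'(\Q)\cap R^\times$ is open in $U'(\Q_\ell)$. This gives the second assertion, the part on $\log\varepsilon$ being clear.

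Finally, the real logarithms of the totally positive elements of $S(\Q)\cap R^\times$ span $\fs\otimes\R$, again by Dirichlet's theorem. So one of these elements has $|\tau(\varepsilon)|\neq|\tau'(\varepsilon)|$. \findemo

\section{Twisted subspaces}

\noindent We first show that a subspace satisfies (\ref{orbit}) exactly when it is a subrepresentation of a twist of $V$.

\begin{lemma}\label{graph} Let $G$ be as in Definition \ref{rigid}, with Lie algebra $\fg$, and suppose $k$ algebraically closed. A subspace $W\subset V_k$ satisfies (\ref{orbit}) if and only if there is a Lie algebra homomorphism $\varphi:\fg\to\fu_k$ such that
\begin{equation}\label{twist}
\forall X\in\fg,\qquad (X+\varphi(X))W\subset W.
\end{equation}
\end{lemma}
\demo Since $G$ and $U$ commute, $H=\{(g,u)\ |\ guW=W\}$ is a closed subgroup of $G\times U$. Its Lie algebra is $\mathfrak h=\{(X,Y)\ |\ (X+Y)W\subset W\}$. Condition (\ref{orbit}) says that $H\to G$ is surjective. As $G$ is connected, this is equivalent to the surjectivity of $\mathfrak h\to\fg$. So (\ref{twist}) implies (\ref{orbit}).

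Conversely, suppose $H\to G$ surjective. The unipotent radical of $H^0$ has trivial image, since $G$ is reductive. Hence a Levi subgroup of $H^0$ maps onto $G$. Its Lie algebra is reductive, so the kernel of the projection to $\fg$ has a complementary ideal. This ideal is the graph of the required $\varphi$. \findemo

\noindent The simplest twisted subspaces come from tensor products.

\begin{lemma}\label{tensor} Let $k$ and $G$ be as in Definition \ref{rigid}. Suppose that $D_k=M_n(k)$, that $\fu_k=\mathfrak{sl}_n(k)$, and that $V_k=P\otimes k^n$ with $P$ an absolutely irreducible representation of $G$. Suppose that $[\fg,\fg]$ is split and has a non-trivial representation of dimension at most $n$. Then (\ref{twist}) holds for some homomorphism $\varphi:\fg\to\fu_k$ and some $W\subset V_k$ that is not $G$-stable.
\end{lemma}
\demo Some simple ideal $\mathfrak a$ of $\fg$ has a non-trivial irreducible representation on a subspace $N\subset k^n$. Let $\varphi$ be this representation, extended by zero on a complement of $N$ and on the ideal complementary to $\mathfrak a$. Then $X+\varphi(X)$ is the usual action of $X$ on the tensor product $P\otimes N$.

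Both $\End(P)$ and $\End(N)$ contain the trivial representation and $\mathfrak a$. Hence
\[\dim\End_\fg(P\otimes N)=\dim\Hom_\fg(\End(P),\End(N))\geq2.\]
The centre of $\fg$ acts by scalars and $[\fg,\fg]$ is split, so $P\otimes N$ has a proper non-zero subrepresentation $W$. If $W$ were $G$-stable, it would equal $P\otimes N'$ for a subspace $N'\subset N$. By (\ref{twist}), $N'$ would be stable under $\varphi(\fg)$, contradicting the irreducibility of $N$. \findemo

\begin{prop}\label{construct} Let $\ell$ be a prime, let $\varepsilon\in R^\times\cap Z$, and let $W\subset V_\ell$ be a subspace that is not stable. Suppose that there is a linear map
\[\varphi:\fg_\ell\to(\fu'\otimes\Q_\ell)+\Q_\ell\log\varepsilon\]
with $(X+\varphi(X))W\subset W$ for all $X\in\fg_\ell$. Then $A$ is not moduli-finite.
\end{prop}
\demo For $n\geq1$, let $\Lambda_n\subset T$ be the lattice whose completion at $\ell$ is $(W\cap T_\ell)+\ell^nT_\ell$ and whose other completions are those of $T$.

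Let $\Gamma'$ be a sufficiently small open subgroup of $\Gamma$. Each $\sigma\in\Gamma'$ acts on $V_\ell$ as $\exp X$, with $X\in\fg_\ell$ close to $0$. By Lemma \ref{units}, $u=\exp\varphi(X)$ lies in the closure of $R^\times$. As $X$ and $\varphi(X)$ commute, $u\sigma=\exp(X+\varphi(X))$ preserves $W$. It also preserves $T_\ell$, and hence the completion of $\Lambda_n$ at $\ell$. Choose $v\in R^\times$ with $v\equiv u\pmod{\ell^n}$. Then $v\sigma\Lambda_n=\Lambda_n$. By (\ref{dict}),
\[m(A_{\Lambda_n})\leq[\Gal(\Qb/\Q):\Gamma']\qquad\textnormal{for all }n.\]

Suppose that infinitely many $A_{\Lambda_n}$ were isomorphic to each other. The corresponding lattices would lie in one $D^\times$-orbit, so they would have the same stabilizer in $\Gamma$. This open subgroup would preserve the intersection $W\cap T_\ell$ of their completions, and $W$ would be stable. So the $A_{\Lambda_n}$ fall into infinitely many isomorphism classes. \findemo

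\section{Proof of Theorem \ref{main}}

\subsection{Proof of step (1)}

\noindent Suppose that $\MT(A)$ is not rigid. By Lemma \ref{graph} there are a homomorphism $\varphi:\fm_{\Qb}\to\fu_{\Qb}$ and a subspace $W\subset V_{\Qb}$ which is not $\MT(A)$-stable but is stable under the representation
\[\rho(X)=X+\varphi(X).\]
We cannot apply Proposition \ref{construct} at once. The torus $S$ may contribute to $\varphi$, and the openness of the closure of its units in $S(\Q_\ell)$ is Leopoldt's conjecture. We therefore modify $W$ so that a single central unit suffices.

Write $\varphi=\varphi'+\varphi''$ according to $\fu=\fu'\oplus\fs$. Decompose $V_{\Qb}=\bigoplus V_\tau$ according to the ring homomorphisms $\tau:Z\to\Qb$. Each $V_\tau$ is $\rho$-stable, and $\varphi''(X)$ acts on it by a scalar $c_\tau(X)$. There are two cases.

\medskip

\noindent\textbf{Case 1:} \emph{whenever $c_\tau\neq c_{\tau'}$, the $\rho$-modules $V_\tau$ and $V_{\tau'}$ have no common Jordan--H\"older factor.}

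\medskip

\noindent For a linear form $c$, let $V^c$ be the sum of the $V_\tau$ with $c_\tau=c$. No two of the $V^c$ have a common Jordan--H\"older factor, so $W=\bigoplus_c(W\cap V^c)$. Thus $W$ is stable under every $\varphi''(X)$, and hence under every $X+\varphi'(X)$. Choose a prime $\ell$ and an embedding in $\Q_\ell$ of a number field over which $W$ and $\varphi'$ are defined. Since $\fg_\ell\subset\fm\otimes\Q_\ell$, Proposition \ref{construct} applies to $W$ and $\varphi'$, with $\varepsilon=1$.

\medskip

\noindent\textbf{Case 2:} \emph{some $V_\tau$ and $V_{\tau'}$ with $c_\tau\neq c_{\tau'}$ have a common Jordan--H\"older factor.}

\medskip

\noindent Choose $\rho$-submodules $N_0\subsetneq N_1\subset V_\tau$ and $N_0'\subsetneq N_1'\subset V_{\tau'}$, and an isomorphism $\theta:N_1/N_0\to N_1'/N_0'$ of $\rho$-modules. As in Goursat's lemma, form the fibre product
\[W_1=\{(x,y)\in N_1\oplus N_1'\ |\ \theta(x\bmod N_0)=y\bmod N_0'\}.\]
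It is $\rho$-stable. It is strictly larger than the sum $N_0\oplus N_0'$ of its intersections with $V_\tau$ and $V_{\tau'}$. So it is not a $Z$-submodule, and therefore it is not $\MT(A)$-stable.

Since $c_\tau\neq c_{\tau'}$, the maps $\tau$ and $\tau'$ differ on $\fs$. Let $\varepsilon$ be given by the last part of Lemma \ref{units}. Choose $\ell$ and an embedding in $\Q_\ell$ of a number field over which $\varphi$, $W_1$, $\tau$ and $\tau'$ are defined. The $\ell$-adic unit $\tau(\varepsilon)/\tau'(\varepsilon)$ has infinite order, so its logarithm $\delta$ is non-zero. Put
\[\psi(X)=\varphi'(X)+\frac{c_\tau(X)-c_{\tau'}(X)}{\delta}\,\log\varepsilon.\]
Then $\psi(X)-\varphi(X)$ acts on $V_\tau\oplus V_{\tau'}$ by a single scalar. Hence $X+\psi(X)$ preserves $W_1$, and Proposition \ref{construct} applies to $W_1$ and $\psi$.

\medskip

\noindent In both cases $A$ is not moduli-finite. This proves the first assertion of the theorem. \findemo

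\subsection{Proof of step (2)}

\noindent From now on every $G_\ell$ is rigid. Suppose, for a contradiction, that there is an infinite set $\mathcal L$ of lattices, in distinct $D^\times$-orbits, with $m(A_\Lambda)\leq d$ for all $\Lambda\in\mathcal L$.

We begin by normalizing these lattices. The lattice $\Lambda^+=\sum_{\sigma\in\Gamma}\sigma\Lambda$ is $\Gamma$-stable, and $(u\Lambda)^+=u\Lambda^+$ for $u\in D^\times$. By Theorem \ref{faltings}, after shrinking $\mathcal L$ and moving each lattice within its $D^\times$-orbit, we may assume that $\Lambda^+$ is independent of $\Lambda$. Replacing $A$ by the $K$-isogenous variety $A_{\Lambda^+}$ changes neither $U$ nor $G_\ell$. So we may assume that
\begin{equation}\label{gen}
\forall\Lambda\in\mathcal L,\qquad\sum_{\sigma\in\Gamma}\sigma\Lambda=T.
\end{equation}

\begin{lemma}\label{index} The open subgroups $\Gamma_\Lambda=\{\sigma\in\Gamma\ |\ \sigma\Lambda\in U(\Z)\Lambda\}$, for $\Lambda\in\mathcal L$, have bounded index in $\Gamma$.
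\end{lemma}
\demo By (\ref{dict}), the $\sigma$ such that $\sigma\Lambda=u\Lambda$ for some $u\in D^\times$ form a subgroup of index at most $d$. For such $\sigma$ and $u$ we have $uT=(u\Lambda)^+=(\sigma\Lambda)^+=T$, so $u\in R^\times$. This subgroup therefore permutes the $U(\Z)$-orbits contained in $R^\times\Lambda$. Their number is bounded by Lemma \ref{units}, and $\Gamma_\Lambda$ is the stabilizer of one of them. \findemo

\noindent We now fix $\ell$ and show that the completions $\Lambda_\ell$, for $\Lambda\in\mathcal L$, are finite in number. Suppose not. A diagonal argument gives a sequence $\Lambda_n\in\mathcal L$ with distinct completions $\Lambda_{n,\ell}$ such that, for each $j$,
\[L_j=\Lambda_{n,\ell}+\ell^jT_\ell\]
is independent of $n\geq j$. Put $L=\bigcap_jL_j$ and $W=\Q_\ell L$. By compactness, $L+\ell^jT_\ell=L_j$ for all $j$.

The subspace $W$ is proper. Otherwise $\ell^jT_\ell\subset L\subset\Lambda_{n,\ell}+\ell^{j+1}T_\ell$ for some $j$ and all $n>j$. Nakayama's lemma would then give $\ell^jT_\ell\subset\Lambda_{n,\ell}\subset T_\ell$, leaving finitely many possibilities for $\Lambda_{n,\ell}$. On the other hand, by (\ref{gen}) and Nakayama's lemma, the $\Gamma$-conjugates of $L$ generate $T_\ell$. Hence $W$ is not stable.

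The compact $\ell$-adic Lie group $\Gamma_\ell$ has finitely many open subgroups of any given index. By Lemma \ref{index}, the images of all the $\Gamma_{\Lambda_n}$ contain a common open subgroup $\Gamma'$ of $\Gamma_\ell$. Let $\gamma\in\Gamma'$. For each $n$ there is $u_n\in U(\Z)$ with $\gamma\Lambda_{n,\ell}=u_n\Lambda_{n,\ell}$. Let $u\in U(\Q_\ell)$ be a limit point of the $u_n$. Then $\gamma L_j=uL_j$ for all $j$, so $\gamma W=uW$.

Thus the image in $G_\ell$ of the algebraic group $\{(g,u)\ |\ gW=uW\}$ contains $\Gamma'$. This image is closed and $\Gamma'$ is Zariski dense, so $W$ satisfies (\ref{orbit}). This contradicts the rigidity of $G_\ell$. \findemo

\subsection{Proof of step (3)}

\noindent It remains to show that, for all large $\ell$, we have $\Lambda_\ell=T_\ell$ for every $\Lambda\in\mathcal L$. Together with step (2), this makes $\mathcal L$ finite, which is the desired contradiction.

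For large $\ell$ the order $R\otimes\Z_\ell$ is a product of matrix algebras over unramified extensions of $\Z_\ell$. So $U$ has a natural reductive model over $\Z_\ell$, which we still denote by $U$. The next lemma lets us compare different primes.

\begin{lemma}\label{models} There is a finite set of triples $(\mathbf G,\mathbf U,\mathbf T)$, each consisting of two split reductive groups over $\Z$ with commuting actions on a free $\Z$-module of finite rank, with the following property. For every large $\ell$, the triple $(\cG_\ell,U,T_\ell)$ becomes isomorphic to one of them over the ring $O$ of Witt vectors of $\bar\F_\ell$.
\end{lemma}
\demo We have $R\otimes O=\prod_\tau M_{n_\tau}(O)$, and correspondingly $T_\ell\otimes O=\bigoplus_\tau P_\tau\otimes O^{n_\tau}$, where $\cG_\ell$ acts on the $P_\tau$. Over $O$, the group $U$ is the product of some of the $\SL_{n_\tau}$ and of a split torus acting by a scalar on each summand. Up to relabelling, this description of $U$ does not depend on $\ell$.

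By Theorem \ref{mono}, $\cG_\ell$ is reductive, and hence split over $O$. The character lattice of a maximal torus and the set of weights on $T_\ell$ do not depend on $\ell$. The roots are differences of weights, and the reflections permute the weights. So there are finitely many possibilities for the root datum and for the highest weights of the $P_\tau$.

Finally, $P_\tau/\ell P_\tau$ is irreducible by Theorem \ref{faltings}. Hence $P_\tau$ is, up to scaling, the only $\cG_\ell$-stable lattice in $P_\tau[1/\ell]$. It is therefore the base change of the Weyl module over $\Z$ with the same highest weight. \findemo

\noindent Suppose that for infinitely many $\ell$ there is $\Lambda\in\mathcal L$ with $\Lambda_\ell\neq T_\ell$. For such a pair let $W$ be the image of $\Lambda$ in $T/\ell T$. It is a proper subspace by Nakayama's lemma, and its $\Gamma$-conjugates span $T/\ell T$ by (\ref{gen}). So it is not stable under the special fibre $\bar{\cG}_\ell$ of $\cG_\ell$.

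Let $H$ be the algebraic group $\{(g,u)\in\bar{\cG}_\ell\times U_{\F_\ell}\ |\ gW=uW\}$. Let $J$ be its image in $\bar{\cG}_\ell$, with the reduced structure. It is a closed subgroup defined over $\F_\ell$.

\medskip

\noindent\textbf{Fact:} \emph{for $\ell$ large enough, $J=\bar{\cG}_\ell$.}

\medskip

\noindent By Lemma \ref{models}, $H_{\bar\F_\ell}$ is a geometric fibre of one of finitely many schemes of finite type over the Grassmannians of the modules $\mathbf T$. So the number of its connected components is bounded independently of $\ell$ and $W$. The same then holds for $J$.

The group $J(\F_\ell)$ contains the image of $\Gamma_\Lambda$. By Lemma \ref{index} and Theorem \ref{mono}, this image has bounded index in $\bar{\cG}_\ell(\F_\ell)$. A connected linear algebraic group of dimension $r$ over $\F_\ell$ has between $(\ell-1)^r$ and $(\ell+1)^r$ rational points (\cite{No}, Lemma 3.5). Hence $\dim J=\dim\bar{\cG}_\ell$ for large $\ell$. Since $\bar{\cG}_\ell$ is connected, the fact follows.

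\medskip

\noindent One triple $(\mathbf G,\mathbf U,\mathbf T)$ of Lemma \ref{models} occurs for infinitely many of our primes $\ell$. For an algebraically closed field $k$, consider the following statement: \emph{there is a subspace $W\subset\mathbf T\otimes k$, not stable under $\mathbf G(k)$, such that $gW\in\mathbf U(k)W$ for all $g\in\mathbf G(k)$.} This is a first-order sentence in the language of rings. By the fact, it holds in $\bar\F_\ell$ for infinitely many $\ell$. By the Lefschetz principle it holds in every algebraically closed field of characteristic $0$. So $G_\ell$ is not rigid for the primes attached to this triple, contrary to our hypothesis. This completes the proof of Theorem \ref{main}. \findemo

\section{Proofs of Corollary \ref{cases} and Theorem \ref{examples}}

\subsection{Proof of Corollary \ref{cases}}

\noindent\textbf{(1)} Let $A$ be of CM type. Then $U$ is trivial exactly when $A$ is isogenous to a product of pairwise non-isogenous elliptic curves, and in that case every group is rigid.

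Otherwise choose a non-zero semisimple $Y\in\fu_{\Qb}$. It has trace zero on $V$, so it is not a scalar. There are at least two spaces $V_\tau$, and $\fm$ acts on them by pairwise distinct characters $\chi_\tau$. So we can find $\tau\neq\tau'$ and eigenvectors $v\in V_\tau$, $v'\in V_{\tau'}$ of $Y$ with eigenvalues $y\neq y'$. Put
\[\varphi(X)=\frac{\chi_{\tau'}(X)-\chi_\tau(X)}{y-y'}\,Y.\]
The line spanned by $v+v'$ satisfies (\ref{twist}) and is not $\MT(A)$-stable. So $\MT(A)$ is not rigid.

\medskip

\noindent\textbf{(2)} Here $\fu=\fs$ is commutative, so every homomorphism $\varphi$ as in Lemma \ref{graph} vanishes on $[\fg_\ell,\fg_\ell]$. By Theorem \ref{faltings}, a central element $X$ of $\fg_\ell$ lies in $Z\otimes\Q_\ell$. Since $Z$ is a product of totally real fields, $X$ is fixed by the Rosati involution $\dagger$. Since $G_\ell$ consists of symplectic similitudes, $X+X^\dagger$ is a scalar, and therefore so is $X$. Thus every subspace satisfying (\ref{twist}) is $\fg_\ell$-stable, and $G_\ell$ is rigid.

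\medskip

\noindent\textbf{(3)} A simple abelian surface has type I, has quaternionic multiplication, or has CM. A product of two non-isogenous elliptic curves has trivial $U$. By (1) and (2), the only remaining case is that $D$ is an indefinite quaternion algebra over $\Q$, possibly $M_2(\Q)$. Then $\fm_{\Qb}=\mathfrak{gl}_2$, $\fu_{\Qb}=\mathfrak{sl}_2$, and $V_{\Qb}$ is the tensor product of their standard representations. By Lemma \ref{tensor}, $\MT(A)$ is not rigid.

\medskip

\noindent\textbf{(4)} For $A^n$ we have $\fu=\mathfrak{sl}_n$. The algebra $[\fm,\fm]$ acts non-trivially on $H_1(A(\C),\Q)$, which has dimension $2g$. So Lemma \ref{tensor} gives the assertion for $n\geq2g$.

Now let $n=2g-1$. Suppose that $G_\ell=\GSp_{2g}$ for all $\ell$. Every homomorphism $\mathfrak{sp}_{2g}\to\mathfrak{sl}_n$ is zero, so the $G_\ell$ are rigid as in (2), and $A^n$ is moduli-finite.

Otherwise, Theorem \ref{mono} provides a prime $\ell$ for which $[\fg_\ell,\fg_\ell]$ is a split proper subalgebra of $\mathfrak{sp}_{2g}$ with classical factors. It acts absolutely irreducibly on the rational Tate module of $A$. We claim that it has a non-trivial representation of dimension less than $2g$. If it is not simple, take a tensor factor of the Tate module. If it is simple, the claim follows because a non-trivial representation of least dimension of a classical simple Lie algebra is symplectic only when it is the standard representation of some $\mathfrak{sp}_{2r}$. Lemma \ref{tensor} with $k=\Q_\ell$, followed by Proposition \ref{construct}, shows that $A^n$ is not moduli-finite. \findemo

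\subsection{Proof of Theorem \ref{examples}}

\noindent\textbf{(1)} View $\iota=(P,Q)$ as an isomorphism $\F_\ell^2\to E[\ell]$, and let $C=\F_\ell\,\iota\subset E^2$. The Galois group acts by $\sigma\iota=\iota\circ r(\sigma)$, where $r$ is the mod $\ell$ representation of $E$. An element $\gamma$ of $\textnormal{Aut}(E^2)=\GL_2(\Z)$ acts by $\gamma\iota=\iota\circ{}^t\gamma$. Hence
\begin{equation}\label{match}
\gamma\,\sigma C=C\iff{}^t\gamma^{-1}=r(\sigma)\ \textnormal{ in }\PGL_2(\F_\ell).
\end{equation}
Since $-1$ is not a square modulo $\ell$, the map $\GL_2(\Z)\to\PGL_2(\F_\ell)$ is surjective. So $\sigma B_\ell\simeq B_\ell$ for every $\sigma\in\Gal(\Qb/\Q)$.

Take $\ell\geq7$ so large that $r$ is surjective (Serre \cite{Se1}). Suppose that $B_\ell$ has a model over $L$, and let $f$ be the isogeny with kernel $C$ from $E^2$ to this model. Galois acts trivially on $\End(E^2)$. So $c_\sigma=f^{-1}\circ\sigma f$ defines a homomorphism $\Gal(\Qb/L)\to\GL_2(\Q)$ with finite image.

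Let $T_E=H_1(E(\C),\Z)$, and let $\Lambda\supset T_E\otimes\Z^2$ be the lattice of $B_\ell$. Then $c_\sigma\sigma\Lambda=\Lambda$. The lattice $T_E\otimes\Z^2$ has prime index in $\Lambda$ and in $\sigma\Lambda$. So in each of them it is the largest sublattice of the form $T_E\otimes N$ with $N\subset\Q^2$. It follows that $c_\sigma\in\GL_2(\Z)$ and $c_\sigma\sigma C=C$. A finite subgroup of $\GL_2(\Z)$ has order at most $6$ modulo scalars. By (\ref{match}), the image of $\Gal(\Qb/L)$ in $\PGL_2(\F_\ell)$ has order at most $6$. Therefore $[L:\Q]\geq(\ell^3-\ell)/6$.

Conversely, let $\Sigma\subset\GL_2(\Z)$ be a copy of the symmetric group on three letters. The map $\gamma\mapsto{}^t\gamma^{-1}$ embeds it in $\PGL_2(\F_\ell)$. Let $L$ be the field corresponding to its image, which has degree $(\ell^3-\ell)/6$. By (\ref{match}) there is a homomorphism $c:\Gal(\Qb/L)\to\Sigma$ with $c_\sigma\sigma C=C$. So $C$ is an $L$-rational subgroup of the twist of $E^2$ by $c$, and the quotient is a model of $B_\ell$ over $L$.

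\medskip

\noindent\textbf{(2)} Let $A$ be the Jacobian of $y^2=x^5+1$. It is simple, and its endomorphism ring $R=\Z[\zeta_5]$ is defined over $K=\Q(\zeta_5)$. Identify $T$ with $R$. The prime $11$ splits completely in $K$, and $\Gal(\Qb/K)$ acts diagonally on $T_{11}=\Z_{11}^4$.

Let $\varepsilon=(1+\sqrt5)/2$. Since $37^2-37-1=11^3$, there are embeddings $\lambda,\lambda':R\to\Z_{11}$ with $\lambda(\varepsilon)\equiv37\pmod{121}$ and $\lambda'(\varepsilon)=-\lambda(\varepsilon)^{-1}$. For $a\in\Z_{11}^\times$ put
\[\Lambda_n(a)=\{x\in R\ |\ \lambda(x)\equiv a\lambda'(x)\pmod{11^n}\}.\]
For fixed $n$, the group $\Gal(\Qb/K)$ permutes these lattices. Moreover $\varepsilon\Lambda_n(a)=\Lambda_n(\eta a)$, where $\eta=-\lambda(\varepsilon)^2\equiv83\pmod{121}$.

Now $\eta\equiv6$ is a primitive root modulo $11$, and $\eta^{10}\equiv23\not\equiv1\pmod{121}$. So $\eta$ generates $(\Z/11^n\Z)^\times$ for every $n$. By (\ref{dict}), the surface $A_{\Lambda_n(1)}$ is isomorphic to all its conjugates over $K$. Its endomorphism ring is the order $\Lambda_n(1)$, which has index $11^n$ in $R$. These surfaces are therefore pairwise non-isomorphic. \findemo

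\end{document}
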